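# Monomers in the 2d dimer model: Coulomb gas formula, corner exponents and exact amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The close-packed dimer model is studied on a large polygon of the square lattice, with finitely many monomers placed in the bulk, on the sides or at convex corners. We prove that ratios of partition functions are asymptotic to an explicit Coulomb gas product, in which each corner carries a charge ±1/4. All constants are determined, and no parity condition is imposed on the sides. For the rectangle, this proves the bulk, surface and corner exponents observed by Allegra and gives the scaling functions that he left open.

## 1. Introduction

The dimer model on the square lattice was solved by Kasteleyn [1] and by Temperley and Fisher [2]. Fisher and Stephenson [3] then asked how two monomers interact, and Hartwig [4] found the decay $r^{-1/2}$ along a diagonal. Ciucu treated collinear defects, in the plane and on the axis of an Aztec rectangle [5]. Dubédat [6] proved the Coulomb law for monomers in general position in the infinite plane.

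Boundary monomers are simpler, because their correlations are Pfaffian [7, 8]. Their scaling limit in the half-plane is due to Priezzhev and Ruelle [9]. The inverse Kasteleyn matrix of a bounded domain without bulk monomers was analysed by Kenyon [10] and, for general polygons, by Russkikh [11].

Less is known when bulk monomers and boundaries are both present. Kenyon [12] obtained the exponent 3/4 and the angular dependence for a bulk monomer facing a boundary monomer, in his work on loop-erased random walk. A gap of size two in a wedge of the hexagonal lattice was treated in [13]. Bosonization [14] relates monomers to Ising correlations, whose limits in domains are known [15], but it requires boundary conditions inherited from the Ising model.

Allegra [16] wrote the partition function of a rectangle with arbitrary monomers as a product of two Pfaffians. By evaluating it numerically, he found the scaling dimensions 1/4 in the bulk, 1/2 on a side, and 1/2 or 3/2 at a corner. He left the scaling functions open.

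In this article the full asymptotics are obtained, with their constants, for any number of monomers in any rectilinear polygon. To our knowledge the result is new even for two bulk monomers in a square. It is stated in Section 2, proved in Sections 3 and 4, and applied in Section 5.

Several ideas are borrowed. The discrete complex analysis follows [10, 11], and discrete primitives are used at boundaries of the opposite colour in [17]. Our gluing identity is a determinant version of the surgery principle of [6]. Moving insertions and then fixing constants by decorrelation is the strategy used for Ising spins in [15].

## 2. Kasteleyn formulation and Coulomb gas formula

In this section we define the charges, state the result and introduce the Kasteleyn matrix with monomers.

### 2.1 Polygons, monomers and charges

Let $P_L$ be an open simple polygon with corners in $\mathbb Z+i\mathbb Z$ and sides parallel to the axes. We assume that $P_L/L$ converges, corner by corner, to a simple polygon $P$ with the same number of corners.

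The *sites* are the lattice points of $P_L$. A *boundary site* $x$ has a lattice neighbour $\hat x$ on $\partial P_L$; if there are two, either may be chosen. Let $Q(X)$ be the number of dimer coverings of the sites outside a set $X$ of monomers.

A lattice point has charge $q(x)=(-1)^{\operatorname{Re}x+\operatorname{Im}x}$. It is black if $q=1$ and white otherwise. Put $s_c=1$ for a convex corner $c$ and $s_c=-1$ for a reflex one, and define
$$e_c=-\tfrac14\,s_c\,q(c).$$

Sum $q$ over the four vertices of every unit square of $P_L$. Each square gives zero, and so does the boundary cycle. Hence $\sum_{\rm sites}q=-\sum_ce_c$. With $q_j=q(x_j)$, the removal of $X=\{x_1,\dots,x_n\}$ leaves equally many black and white sites exactly when
$$\sum_jq_j+\sum_ce_c=0.\tag{1}$$

A sequence $X=X_L$, with $n$ fixed, is *admissible* if (1) holds, the points $x_j/L$ have distinct limits $p_j$, and each monomer is of one of two kinds:

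- a *bulk monomer*, with $p_j\in P$;
- a *boundary monomer*, which is a boundary site with $p_j$ not a reflex corner.

A boundary monomer may therefore lie at any distance from a convex corner.

### 2.2 The Coulomb gas formula

Let $\varphi_L$ map $P_L$ conformally onto the upper half-plane, with its pole on a side, away from the corners and monomers. Put $\xi_c=\varphi_L(c)$. For bulk and boundary monomers respectively, put
$$\xi_j=\varphi_L(x_j),\qquad a_j=A\,\big(2\operatorname{Im}\xi_j\,|\varphi_L'(x_j)|\big)^{1/4},$$
$$\xi_j=\varphi_L(\hat x_j),\qquad a_j=\big(\tfrac2\pi|\varphi_L'(\hat x_j)|\big)^{1/2},$$
where $A=2^{-7/24}e^{3\zeta'(-1)}\approx0.4974$. Define
$$\boxed{\mathcal E(X)=\prod_ja_j\;\prod_{j<k}\big(|\xi_j-\xi_k|\,|\xi_j-\bar\xi_k|\big)^{q_jq_k/2}\;\prod_{j,c}|\xi_j-\xi_c|^{q_je_c}.}\tag{2}$$

By (1), composing $\varphi_L$ with a real Möbius map $\mu$ multiplies $\mathcal E(X)$ by $\prod_c|\mu'(\xi_c)|^{e_c\sum_jq_j/2}$. This factor does not depend on $X$.

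**Theorem.** *If $X$ and $X'$ are admissible, then $Q(X)$ and $Q(X')$ are positive for large $L$, and*
$$\boxed{\frac{Q(X)}{Q(X')}=\frac{\mathcal E(X)}{\mathcal E(X')}\,(1+o(1)).}\tag{3}$$
*In particular, if $P_L$ has equally many black and white sites, then $Q(X)/Q(\emptyset)\sim\mathcal E(X)$.*

In the proof we pass to subsequences freely, so all colours and parities may be taken constant.

### 2.3 Kasteleyn matrix with monomers

For neighbouring sites $w$ (white) and $b$ (black), put $K(w,b)=b-w$. Around a cycle of length $2k$ enclosing $\ell$ lattice points, the alternating product of these entries is $(-1)^{k+\ell+1}$.

Delete the monomers, and reverse the sign of the entries across a cut from each bulk monomer to the boundary. Call the result $K_X$. A cycle in the superposition of two coverings encloses an even number of undeleted sites, and it never encloses a boundary site. Kasteleyn's argument therefore gives
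$$Q(X)=|\det K_X|.\tag{4}$$
The position of the cuts is a choice of gauge. Equivalently, $K_X$ acts on functions that change sign around each bulk monomer.

## 3. Inverse Kasteleyn matrix: discrete and continuous cases

In this section we find the scaling limit of $G_X=K_X^{-1}$. Continuum functions are written in the variable $z=x/L$. We normalise $\varphi_L$ so that $\varphi_L(Lz)\to\varphi(z)$. The pole $z_\infty$ of $\varphi$ is always chosen away from the points under discussion. Let $\Sigma$ consist of the corners of $P$ and the points $p_j$.

### 3.1 Discrete holomorphic functions

Let $u$ range over $\{\pm1,\pm i\}$. Put $\eta_x=1$ on even rows, $\eta_x=i$ on odd rows, and $\sigma_x=\eta_x^2$. Call a function *real* if $\bar f=\sigma f$. The operator $K_X$ preserves this property, and every function is $f_1+if_2$ with $f_1,f_2$ real. Functions are extended by zero to the monomers and to $\partial P_L$.

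**The plane.** Let $a$ be the potential kernel of the square lattice [18]. It satisfies
$$a(0)=0,\qquad \sum_u\big(a(x+u)-a(x)\big)=4\delta_0(x),\qquad a(x)=\tfrac2\pi\log|x|+\text{const}+O(|x|^{-2}).$$
Put $\mathsf a(2x)=a(x)$, and $\mathsf a=0$ at the other lattice points. Then
$$G_0(b,w)=\frac14\sum_u\bar u\,\mathsf a(b-w+u)=\frac1{2\pi}\Big(\frac1{b-w}+\frac{\sigma_b\sigma_w}{\bar b-\bar w}\Big)+O(|b-w|^{-2})\tag{5}$$
is a two-sided inverse of $K$ in the plane.

**Compactness.** Suppose $K_Xf=0$ near $b$. Expanding $(K_X^*K_Xf)(b)=0$ gives
$$\deg(b)f(b)=\sum_{u:\ b+u\text{ a vertex}}f(b+2u),\tag{6}$$
with signs across the cuts. Indeed, the two paths to a diagonal neighbour cancel. This cancellation fails only next to a white monomer or a white reflex corner.

In the bulk, $f$ is thus harmonic on each of the two black sublattices of spacing 2. By the standard interior estimates, a bounded sequence of real solutions has a subsequence with
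$$f(b)-\tfrac12\big(F+\sigma_b\bar F\big)(b/L)\to0,$$
locally uniformly and with all difference quotients on each sublattice. The equation $Kf=0$ becomes the Cauchy–Riemann equation for $F$. We write $f\to F$.

**Reflection.** Let $x^*$ be the mirror image of $x$ in a side, and $d(x)$ its distance from that side. Direct substitution shows that the rule
$$f(x^*)=-(-1)^{d(x)}f(x)\tag{7}$$
extends solutions across the side. Sources are reflected by the same rule, and at a convex corner we reflect in both sides. Convergence therefore holds up to the sides.

All black lattice points on a side $S$ have the same value $\sigma_S$ of $\sigma$. Hence
$$\bar F=-\sigma_SF\quad\text{on }S.\tag{8}$$
The sign $\sigma_S$ changes exactly at the white corners.

### 3.2 The continuous kernel

Define
$$U=\nu\prod_{c\ \rm white}(\varphi-\xi_c)^{s_c/2}\prod_j\big[(\varphi-\xi_j)(\varphi-\bar\xi_j)\big]^{q_j/2},\qquad W=\frac{\varphi'}U.\tag{9}$$
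The phase of $U$ along the boundary jumps by $\pm\pi/2$ exactly at white corners. We can therefore choose $\nu\in\{1,i\}$ so that $U$ satisfies (8) on every side. We write $U_L$ for the same expression built from $\varphi_L$.

The Schwarz–Christoffel formula $\varphi'\propto\prod_c(\varphi-\xi_c)^{s_c/2}$ gives
$$U\propto\sqrt{\varphi'}\,h,\qquad h=\prod_c(\varphi-\xi_c)^{e_c}\prod_j\big[(\varphi-\xi_j)(\varphi-\bar\xi_j)\big]^{q_j/2}.\tag{10}$$
By (1), $U$ has a simple pole at $z_\infty$. Its order in $z-p$ at the other points is as follows.

| Point $p$ | No monomer | Black monomer | White monomer |
|---|---|---|---|
| bulk | 0 | 1/2 | −1/2 |
| side | 0 | 1 | −1 |
| black convex corner | 0 | 2 | −2 |
| white convex corner | 1 | 3 | −1 |
| black reflex corner | 0 | | |
| white reflex corner | −1/3 | | |

If $F$ is a limit of real solutions, then $F/U$ is single valued and real on the sides. By Schwarz reflection, it is an analytic function of $\xi=\varphi(z)$ with isolated singularities.

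Write $t^{[0]}=t$ and $t^{[1]}=\bar t$. For $\alpha,\beta\in\{0,1\}$ put
$$\mathcal G^{\alpha\beta}(z,z')=\frac{U(z)^{[\alpha]}\,W(z')^{[\beta]}}{\varphi(z)^{[\alpha]}-\varphi(z')^{[\beta]}}.\tag{11}$$

### 3.3 Behaviour near monomers and corners

**Lemma 1.** *Let $p\in\partial P$ be neither a reflex corner nor one of the $p_j$. Let $f\to F$ be bounded real solutions in a neighbourhood of $p$. Then $F/U$ is finite at $p$. For black boundary sites with $b/L\to p$,*
$$f(b)=U_L(\hat b)\,\big[(F/U)(p)+o(1)\big].\tag{12}$$

*Proof.* By reflection, convergence holds in a full disc around $p$. If $b$ is adjacent to the side $S$, then $\sigma_b=-\sigma_S$, so $\frac12(F+\sigma_b\bar F)=F$ on $S$. This proves the lemma on a side and at a black corner, where $U(p)\ne0$.

At a white corner $c$, the two conditions (8) give $F(p)=0$, and $U$ has a simple zero. Write $\hat b=c+nu$; the integer $n$ is even. The point $b-nu$ belongs to the sublattice of $b$ and lies on the other side, where $f=0$. Convergence of difference quotients gives
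$$f(b)=\frac{nu}L\,\big(F'(p)+o(1)\big).$$
Since $U_L(\hat b)\sim(nu/L)\,U'(p)$, this is (12). ∎

**Lemma 2.** *Let $p\in\Sigma$ and let $\rho$ be small. Let $f$ be real solutions of $K_Xf=0$ in $|z-p|<3\rho$, and let $m_L$ be the maximum of $|f|$ on $\rho\le|z-p|\le2\rho$.*

1. *For large $L$, if $m_L=0$ then $f=0$ in $|z-p|\le\rho$.*
2. *If $m_L$ is bounded, then $f$ is locally bounded in $0<|z-p|\le2\rho$, up to the sides. For every subsequential limit $F$, the function $F/U$ is bounded near $p$.*

*Proof.* There are four cases.

*(a) A black bulk monomer or a black reflex corner.* Equation (6) holds at every black vertex near $p$. A positive maximum of $|f|$ therefore propagates along a lattice line to the annulus; at the corner, take a direction leading away from the missing quadrant. So $|f|\le m_L$, and $F$ is bounded.

At the corner $U$ has order 0. At the monomer, $F/U=O(|z-p|^{-1/2})$ is single valued, so its singularity is removable.

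*(b) A white bulk monomer or a white reflex corner.* Define a primitive on each white sublattice by
$$\Phi(b+u)-\Phi(b-u)=2uf(b).\tag{13}$$
The sum of the increments around a face with centre $w$ is $2i(Kf)(w)=0$, so $\Phi$ exists locally. Also, (13) gives $\sum_uu\,\Phi(b+u)=0$, which is the Kasteleyn equation with the colours exchanged.

At the corner, all white points on the two sides belong to one sublattice. The function $\Phi$ is constant on them, and we take this constant to be zero. On the other sublattice we set $\Phi=0$ at a point of the annulus.

At a monomer $w_0$, work on the double cover with $w_0$ removed. The increments are odd under exchange of the sheets, so their period vanishes. There is thus a unique odd primitive on each sublattice. Put
$$t_u=\Phi(w_0+2u)-2uf(w_0+u).$$
The equation at $w_0+u+iu$ gives $t_u=t_{iu}$. After a full turn, $t_u=-t_u$, so $t_u=0$. Hence (13) also holds next to $w_0$ if we set $\Phi(w_0)=0$.

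In both situations $|\Phi|=O(Lm_L)$ on the annulus. By (a) with the colours exchanged, the same bound holds inside. This proves the first assertion. Gradient estimates for $\Phi/L$ then bound $f$ away from $p$.

On the two white sublattices, the increments of $\Phi/L$ converge to $\frac12(F\,dz\pm\overline{F\,dz})$. So $F$ has a bounded primitive, and $F=O(|z-p|^{-1})$ by Cauchy's estimate.

At the monomer, $F/U=O(|z-p|^{-1/2})$ again has a removable singularity. At the corner, $F/U$ has at most a simple pole in $\xi$. Such a pole would give $F\sim\text{const}/(z-p)$, whose primitive is unbounded.

*(c) A point of a side or a convex corner, without a white monomer.* By reflection, $f$ is a solution in a full disc, so $|f|\le m_L$. If there is no monomer, apply Lemma 1.

If there is a black monomer $x_j$, apply Lemma 1 with the factor $\varphi-\xi_j$ omitted from $U$. Since $f(x_j)=0$, the corresponding ratio vanishes at $p$. It is analytic in $\xi$, so it remains bounded when the factor is restored.

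*(d) A white boundary monomer $w$.* After reflection, $f$ has sources only at $w$ and its images. Let $g$ be the sum of $\eta_wG_0(\cdot,w)$ and its images, with the signs (7).

On a side or at a white corner all these signs are positive. So $Lg$ tends to a nonzero multiple of $(z-p)^{-1}$.

At a black corner $c$, the distance $n=|\hat w-c|$ is even. The two images across the other side then have negative signs. Convergence of difference quotients shows that $(L^2/n)g$ tends to a nonzero multiple of $(z-p)^{-2}$.

Denote the normalised function by $g_1$. In each case its limit has the same order as $U$. Write $f=\lambda g_1+f_1$, where $\lambda\in\mathbb R$ and $f_1$ is a solution in the full disc.

We claim that $|\lambda|=O(m_L)$. Otherwise, along a subsequence, $f_1/\lambda$ is bounded on the annulus and hence inside. Its limit is holomorphic in the disc but agrees on the annulus with a nonzero multiple of $(z-p)^{-1}$ or $(z-p)^{-2}$, which is impossible. The claim and the maximum principle for $f_1$ give both assertions. ∎

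### 3.4 Convergence

**Proposition 3.** *For admissible $X$, the matrix $K_X$ is invertible for large $L$. Let $b/L\to z$ and $w/L\to z'$, where $z\ne z'$ and $z'\in\bar P\setminus\Sigma$.*

1. *If $z\in\bar P\setminus\Sigma$, then*
$$LG_X(b,w)=\frac1{2\pi}\sum_{\alpha,\beta}\sigma_b^\alpha\sigma_w^\beta\,\mathcal G^{\alpha\beta}(z,z')+o(1).\tag{14}$$
2. *If $b$ and $w$ are boundary sites and $X\cup\{b,w\}$ is admissible, then*
$$|G_X(b,w)|\sim\mathcal E(X\cup\{b,w\})/\mathcal E(X).\tag{15}$$

Since the sequences are arbitrary, (14) is locally uniform.

*Proof.* Suppose that $K_X$ has a nonzero real null vector for infinitely many $L$. By Lemma 2, we may normalise its maximum at distance at least $\rho$ from $\Sigma$ to be 1. A subsequence then has a limit $F\ne0$, and $F/U$ extends to an entire function of $\xi$. This function vanishes at infinity, because $U$ has a pole at $z_\infty$. So $F=0$, a contradiction.

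Now take the real function $f=L\eta_wG_X(\cdot,w)$. Near $z'$, subtract $L\eta_wG_0(\cdot,w)$, together with its image if $z'$ is on a side. The difference has no source and obeys the maximum principle.

The maximum of $|f|$ at distance at least $\rho$ from $\Sigma\cup\{z'\}$ is bounded. Otherwise, dividing by it would produce the nonzero homogeneous limit just excluded.

For $z'\in P$, any subsequential limit has principal part $\eta_w/(\pi(z-z'))$, by (5). By Lemma 2, $F/U$ is a real rational function of $\xi$. It vanishes at infinity and has poles only at $\varphi(z')$ and its conjugate. Therefore
$$F(z)=\frac{U(z)}\pi\left[\frac{t}{\varphi(z)-\varphi(z')}+\frac{\bar t}{\varphi(z)-\overline{\varphi(z')}}\right],\qquad t=\eta_wW(z').\tag{16}$$

For $z'$ on a side, the image multiplies the principal part by $1-(-1)^{d(w)}$. The derivative $\varphi'$ is real on horizontal sides and imaginary on vertical ones. With (8), this gives $\bar t=-(-1)^{d(w)}t$, so (16) remains valid. Expanding $\frac12(F+\sigma_b\bar F)$ gives (14).

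If $d(w)=1$, then $\bar t=t$. Lemma 1 and (10) give
$$|G_X(b,w)|\sim\frac2\pi\,\frac{|\varphi_L'(\hat b)\varphi_L'(\hat w)|^{1/2}}{|\varphi_L(\hat b)-\varphi_L(\hat w)|}\,\left|\frac{h_L(\hat b)}{h_L(\hat w)}\right|,$$
where $h_L$ is $h$ built from $\varphi_L$. By (2), this is (15). ∎

## 4. Asymptotics of the partition function

In this section the theorem is proved. Put $\Lambda(X)=\log Q(X)-\log\mathcal E(X)$, and write $X\approx X'$ if $\Lambda(X)-\Lambda(X')\to0$. We must show that all admissible configurations are equivalent.

Below, $L\to\infty$ is taken first. Terms $O(\varepsilon)$ and $O(\varepsilon^2)$ are bounds on the resulting upper limits.

### 4.1 A gluing identity

Let $K$ and $\tilde K$ be Kasteleyn matrices that agree in a disc of radius proportional to $L$. They may belong to different polygons and monomer configurations. Denote their inverses by $G$ and $\tilde G$; we also allow $\tilde G=G_0$. Let $V$ be a modification supported in a smaller concentric disc, and put $G'=(K+V)^{-1}$.

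Choose two cutoffs $\chi_1,\chi_2$, smooth on the scale $L$, equal to 1 on the smaller disc and supported inside the larger one. Let their gradients be supported in two separated annuli. Put
$$J_k=K\chi_k-\chi_kK,\qquad R=G'-G,\qquad S=\tilde G-G.$$

**Lemma 4.** *We have*
$$\frac{\det(I+V\tilde G)}{\det(I+VG)}=\det(I+RJ_1SJ_2).\tag{17}$$
*If $L|R|=O(\varepsilon)$ and $L|S|=O(1)$ between the two annuli, the logarithm of the right side is $O(\varepsilon)$. More precisely, it equals $\operatorname{tr}(RJ_1SJ_2)+O(\varepsilon^2)$.*

*Proof.* Put $T=(I+VG)^{-1}V$, which is supported in the smaller disc. The left side of (17) is $\det(I+TS)$, and $R=-GTG$.

On the supports of the cutoffs, $KS=0$ and $SK=0$. Hence $\chi_1S=GJ_1S$ and $S\chi_2=-SJ_2G$. It follows that
$$\det(I+TS)=\det(I+T\chi_1S\chi_2)=\det(I-TGJ_1SJ_2G)=\det(I+RJ_1SJ_2).$$

Each annulus has $O(L^2)$ sites, and $\|J_k\|=O(1/L)$. Restricted to the annuli, $RJ_1$ and $SJ_2$ have Hilbert–Schmidt norms $O(\varepsilon)$ and $O(1)$. Their product has trace norm $O(\varepsilon)$, which gives the expansion. ∎

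The lemma also holds for half-discs along a common side. We use two kinds of modification:

- To move a monomer, relabel a row or column and adjust the cut locally.
- To add monomers $b$ and $w$, insert a local cut and replace row $w$ by the unit row at $b$.

By (4), $|\det(I+VG)|$ is then the ratio of the new and old partition functions. On the annuli, $G'$ is the inverse Kasteleyn matrix of the new configuration.

### 4.2 Boundary monomers

For boundary sites $b$ and $w$, Cramer's rule gives $Q(X\cup\{b,w\})/Q(X)=|G_X(b,w)|$. By (15) and its version with the colours exchanged, adding such a pair gives an equivalent configuration, provided one of the two stays away from the corners.

To move a boundary monomer from $x$ to $x'$, choose a generic boundary site $y$ of the opposite colour. Add the pair $\{x',y\}$ and then remove $\{x,y\}$. If $x/L$ and $x'/L$ have the same limit, pass through a third position.

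Thus **boundary monomers can be moved freely, and neutral boundary pairs can be added or removed**, without changing the equivalence class.

### 4.3 Moving a bulk monomer

Let $x\in X$ be a bulk monomer with charge $q$ and limit $p$. Move it along a lattice diagonal to $x'$, with $(x'-x)/L\to\varepsilon\in\mathbb C$ small, and call the result $X'$.

Consider a second admissible system $(\tilde P_L,\tilde X)$ with a monomer at $x$, and make the same move in it. Apply Lemma 4 in a disc around $p$ containing no other special point of either system.

By (14), $LR$ and $LS$ have limits of the form (14). Denote their components by $r^{\alpha\beta}$ and $s^{\alpha\beta}$.

Put $\xi_0=\varphi(p)$, $\delta=\varepsilon\varphi'(p)$, $\xi=\varphi(z)^{[\alpha]}$ and $\xi'=\varphi(z')^{[\beta]}$. Differentiating (9) and (11) gives
$$r^{\alpha\beta}(z,z')=\frac q2\,U(z)^{[\alpha]}W(z')^{[\beta]}\left[\frac{\delta}{(\xi-\xi_0)(\xi'-\xi_0)}+\frac{\bar\delta}{(\xi-\bar\xi_0)(\xi'-\bar\xi_0)}\right]+O(\varepsilon^2).\tag{18}$$
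In particular, $L|R|=O(\varepsilon)$.

The ratios $\tilde U/U$ and $\tilde W/W$ are holomorphic at $p$. The diagonal poles of $\tilde{\mathcal G}^{\alpha\alpha}$ and $\mathcal G^{\alpha\alpha}$ cancel. Hence $s^{\beta\alpha}(z',z)$ equals $U(z')^{[\beta]}W(z)^{[\alpha]}$ times a function that is holomorphic in $z'^{[\beta]}$ and $z^{[\alpha]}$ throughout the disc.

To evaluate the trace, take functions $E=E_0+\sigma E_1$ on white sites and $F=F_0+\sigma F_1$ on black sites. Here the index 0 denotes a holomorphic function and the index 1 an antiholomorphic one. Taylor expansion gives
$$LJF=4\big(F_0\,\bar\partial\chi+\sigma F_1\,\partial\chi\big)+o(1).$$
White sites have density 1/2, and $\sigma$ averages to zero. By Stokes' formula,
$$\frac1L\sum_wE\,JF\to2\int\big(E_0F_0\,\bar\partial\chi+E_1F_1\,\partial\chi\big)=-2\pi\sum_\alpha\oint_\alpha E_\alpha F_\alpha,$$
where $\oint_0=\frac1{2\pi i}\oint dz$ and $\oint_1$ is its complex conjugate. Applying this on both annuli yields
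$$\operatorname{tr}(RJ_1SJ_2)\to\sum_{\alpha,\beta}\oint_\alpha\oint_\beta r^{\alpha\beta}(z,z')\,s^{\beta\alpha}(z',z).$$

Insert (18) and use $UW=\varphi'$. For $\alpha\ne\beta$, each of the two terms is regular in one variable and contributes nothing. The cases $\alpha=\beta=0$ and $\alpha=\beta=1$ give conjugate double residues. The limit is therefore
$$q\operatorname{Re}\big[\varepsilon\,s^{00}(p,p)\big]+O(\varepsilon^2),\tag{19}$$
where $s^{00}(p,p)=\lim_{z\to p}s^{00}(z,z)$.

The regular part of $\mathcal G^{00}$ on the diagonal is $U'/U-\varphi''/(2\varphi')=h'/h$. Let $h_*$ be $h$ without the factor of the moving monomer. Then
$$q\,\frac{h'}{h}(z)=\frac1{2(z-p)}+\left[\frac{\varphi''}{4\varphi'}+\frac{\varphi'}{2(\varphi-\bar\varphi)}+q\,\frac{h_*'}{h_*}\right](p)+O(z-p).$$
By (2), the bracket is $2\partial_p\log\mathcal E$. So (19) is the first-order variation of $\log\tilde{\mathcal E}-\log\mathcal E$ under the move. Lemma 4 now gives
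$$\Lambda(X')-\Lambda(X)=\tilde\Lambda(\tilde X')-\tilde\Lambda(\tilde X)+O(\varepsilon^2).\tag{20}$$

We choose the second system so that the right-hand difference vanishes. The mirror reflection exchanging $x$ and $x'$ preserves the lattice and its colours. Let $\tilde P_L$ be a square with even side of order $L$, centred at a lattice point of the mirror axis next to $(x+x')/2$. Its four corners have the same colour.

If this is the colour of $x$, take $\tilde X=\{x\}$. Otherwise add two boundary monomers of the corners' colour, placed as mirror images of each other. In both cases (1) holds.

By symmetry, $\tilde Q(\tilde X')=\tilde Q(\tilde X)$. The reflection multiplies $\tilde{\mathcal E}$ by a positive factor independent of the configuration (Section 2.2). Being an involution, it has factor 1. Thus (20) gives $\Lambda(X')-\Lambda(X)=O(\varepsilon^2)$.

Any two bulk positions of the same colour can be joined by a path of diagonal segments that stays away from the other special points. Divide it into $O(1/\varepsilon)$ steps of length at most $\varepsilon L$. The constants above are uniform along the path, so the total error is $O(\varepsilon)$. Letting $\varepsilon\to0$ shows that **bulk monomers can be moved freely**.

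### 4.4 Adding a bulk pair

Let $Y=\{b,w\}$ be a neutral bulk pair. By Section 4.3, we may place it near a generic point, with $w-b=2m+1+2mi$ and $m=\lfloor\varepsilon L\rfloor$.

Apply Lemma 4 with $\tilde G=G_0$. On the annuli, adding $Y$ multiplies $U$ by $1+O(\varepsilon)$, so $L|R|=O(\varepsilon)$. The Appendix shows that $|\det(I+VG_0)|\sim A^2|b-w|^{-1/2}$. Hence
$$Q(X\cup Y)/Q(X)=A^2|b-w|^{-1/2}\,(1+O(\varepsilon)).$$
Expanding (2) gives the same estimate for $\mathcal E(X\cup Y)/\mathcal E(X)$. As $\varepsilon$ is arbitrary, **neutral bulk pairs can be added or removed**.

### 4.5 Adding a mixed pair

Let $X_1$ be obtained from $X$ by adding a bulk monomer and a boundary monomer of opposite colours. We show that $X_1\approx X$.

Take another such pair $Y=\{x,y\}$, with the same colours, near a generic point of a side. Let $y$ be the boundary monomer, and let $x$ lie on the same normal at distance $d\sim\varepsilon L$ from the side. By Sections 4.2 and 4.3, $X\cup Y\approx X_1$.

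Let $u$ be a unit vector along this side. Apply Lemma 4 in a half-disc, comparing $(P_L,X)$ with the translated system $(P_L+u,X_1+u)$. Again, adding $Y$ multiplies $U$ by $1+O(\varepsilon)$ on the half-annuli. Therefore
$$\frac{Q(X\cup Y)}{Q(X)}=\frac{Q(X_1\cup(Y-u))}{Q(X_1)}\,(1+O(\varepsilon)).$$
The two corresponding ratios of $\mathcal E$ both equal
$$A\sqrt{2/\pi}\;(2d)^{1/4}\,d^{-1}\,(1+O(\varepsilon)).$$

The translation reverses the colours of $Y$. So $X_1\cup(Y-u)$ differs from $X$ by a neutral bulk pair and a neutral boundary pair, and it is equivalent to $X$. Combining these facts,
$$\Lambda(X_1)-\Lambda(X)=\Lambda(X)-\Lambda(X_1)+O(\varepsilon).$$
Letting $\varepsilon\to0$ proves that **mixed pairs can be added or removed**.

### 4.6 End of the proof

For each bulk monomer, add a neutral boundary pair and then remove a mixed pair containing that monomer. This leaves only boundary monomers. Remove neutral pairs until all remaining monomers have the same colour.

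Their number and colour are now fixed by (1), and they can be moved to prescribed positions. All admissible configurations are therefore equivalent, which is (3). Positivity follows from Proposition 3 and (4). ∎

## 5. Scaling behaviour of monomer correlation functions

In this section we read off exponents and amplitudes from (3).

### 5.1 Bulk, surface and corner dimensions

A bulk monomer contributes a factor of order $L^{-1/4}$ to (2), and a monomer on a side contributes $L^{-1/2}$.

Near a convex corner, $|\varphi_L(x)-\xi_c|\sim\lambda|x-c|^2$, with $\lambda$ of order $L^{-2}$. For a boundary monomer with $|\hat x_j-c|=n=o(L)$,
$$a_j\,|\xi_j-\xi_c|^{q_je_c}\sim\frac2{\sqrt\pi}\times\begin{cases}\lambda^{1/4}&\text{if }q_j=q(c),\\ n\,\lambda^{3/4}&\text{if }q_j=-q(c).\end{cases}$$
The corner dimensions are therefore 1/2 and 3/2, as observed in [16].

### 5.2 The rectangle

Take the sites $\{1,\dots,M\}\times\{1,\dots,N\}$, with $M$ and $N$ even and $N/M$ tending to a positive limit. Choose the elliptic modulus $k$ so that the complete integrals satisfy $\mathsf K'/\mathsf K=(N+1)/(M+1)$. Put $k'=\sqrt{1-k^2}$ and $\kappa=\mathsf K/(M+1)$.

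We may use $\varphi_L(x)=\operatorname{sn}^2(\kappa x)$. The corner sent to infinity drops out of (2), because $\sum_jq_j=0$. For any admissible configuration,
$$\boxed{\frac{Q(X)}{Q(\emptyset)}\sim\prod_ja_j\left|\frac{\operatorname{cn}v_j}{\operatorname{sn}v_j\operatorname{dn}v_j}\right|^{q_j/2}\prod_{j<l}\Big(|\operatorname{sn}^2v_j-\operatorname{sn}^2v_l|\,|\operatorname{sn}^2v_j-\operatorname{sn}^2\bar v_l|\Big)^{q_jq_l/2}.}$$
Here $v_j=\kappa x_j$ in the bulk and $v_j=\kappa\hat x_j$ on the boundary. This determines the monomer scaling functions asked for in [16].

For two boundary monomers it reduces to
$$\frac{Q(\{b,w\})}{Q(\emptyset)}\sim\frac{4\kappa}\pi\,\frac{|\operatorname{cn}v_b\,\operatorname{sn}v_w\,\operatorname{dn}v_w|}{|\operatorname{sn}^2v_b-\operatorname{sn}^2v_w|}.$$
The three corner regimes of [16] then have the following amplitudes.

| $b$ | $w$ | $Q(\{b,w\})/Q(\emptyset)$ | Square $M=N$ |
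|---|---|---|---|
| $(1,1)$ | $(M,1)$ | $4k'\kappa/\pi$ | $1.669\,(M+1)^{-1}$ |
| $(1,1)$ | $(M,N-1)$ | $8kk'\kappa^2/\pi$ | $4.377\,(M+1)^{-2}$ |
| $(M-1,1)$ | $(2,1)$ | $16k'\kappa^3/\pi$ | $22.95\,(M+1)^{-3}$ |

For comparison, the exact fractions tabulated in [16] for these three regimes at $M=12$ correspond to the amplitudes 1.680, 4.319 and 23.97.

### 5.3 A single vacancy

Suppose all corners are black, as in an odd rectangle. Then $\prod_c|\varphi_L-\xi_c|^{e_c}$ is proportional to $|\varphi_L'|^{-1/2}$. For a black bulk site $x$ and a black boundary site $y$, formula (3) becomes
$$Q(\{x\})/Q(\{y\})\sim A\sqrt{\pi/2}\;r(x)^{1/4},$$
where $r=2\operatorname{Im}\varphi_L/|\varphi_L'|$ is the conformal radius. The exponent agrees with the one found numerically in [19].

## 6. Conclusion

The Coulomb gas description of monomers has been proved for all rectilinear polygons of the square lattice, with the parities of the sides entering only through the corner charges. Every amplitude is built from the bulk constant $A$ and the boundary constant $\sqrt{2/\pi}$.

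The proof gives no rate of convergence. It does not cover unequal dimer fugacities, monomers at reflex corners, or monomers that approach the boundary without lying on boundary sites.

## Appendix. The diagonal pair

We rederive Hartwig's asymptotics [4] in the form used in Section 4.4.

Put $b_j=j+ij$ and $w_j=b_j+1$ for $0\le j\le2m$, with monomers at $b_0$ and $w_{2m}$. Reverse the signs of the edges of the staircase $b_0w_0b_1\cdots w_{2m}$. This creates monodromy at exactly two faces, one adjacent to each monomer. Then replace row $w_{2m}$ by the unit row at $b_0$. These two operations define $V$.

Let $g_l=G_0(b_l,w_0)$, with $b_l=l+il$ for every integer $l$. The determinant $\det(I+VG_0)$ reduces to that of a matrix with columns $0\le k\le2m$. Its last row is $(g_{-k})$, and its row $j<2m$ is $(t_{j-k})$, where
$$t_l=\delta_{l0}+2g_l-2ig_{l+1}.$$

From (5), writing lattice points as pairs,
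$$g_{2s}=\tfrac14\big[a(s,s)-a(s-1,s)\big],\qquad g_{2s+1}=-\tfrac i4\big[a(s,s+1)-a(s,s)\big].$$
The Laplace equation for $a$ and its diagonal symmetry give $t_{2s}=0$. The classical identity $a(s+1,s+1)-a(s,s)=4/(\pi(2s+1))$ [18] gives
$$t_{2s+1}=-\frac{2i}{\pi(2s+1)}.$$
Solving the recurrence for $g$, and using $g_l\to0$ as $l\to-\infty$, we find
$$g_{-2l}=\frac i2\sum_{r\ge0}(-1)^r\,t_{-1-2r-2l}\qquad(l\ge0).$$

The $m$ even rows $j<2m$ meet only the $m$ odd columns. They give a Cauchy determinant of modulus
$$D_m=\prod_{l=1}^m\frac{\Gamma(l)^2}{\Gamma(l-\frac12)\Gamma(l+\frac12)}\sim2^{1/12}e^{3\zeta'(-1)}m^{-1/4}.$$
This is the diagonal correlation of the critical Ising model [20].

In the remaining block, the last row is an alternating sum of Cauchy rows with index $j=-1-2r$. The row with $r=0$ gives a determinant of modulus $D_{m+1}$. By Cauchy's product formula, the row with general $r$ multiplies it by
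$$\frac{(\frac12)_r\,(m+1)_r}{r!\,(m+\frac32)_r}.$$
Hence
$$|\det(I+VG_0)|=\tfrac12\,D_mD_{m+1}\;{}_2F_1\big(\tfrac12,m+1;m+\tfrac32;-1\big).$$

By Euler's integral, the last factor is the mean of $(1+t)^{-1/2}$ for the probability density proportional to $t^m(1-t)^{-1/2}$ on $[0,1]$. It tends to $2^{-1/2}$. Since $|w_{2m}-b_0|\sim2\sqrt2\,m$,
$$|\det(I+VG_0)|\sim2^{-7/12}e^{6\zeta'(-1)}\,|w_{2m}-b_0|^{-1/2}=A^2\,|w_{2m}-b_0|^{-1/2}.$$
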